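\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A volume argument for the transition from ergodic to explosive behavior in a family of planar diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Birrell, Herzog and Wehr proved that a family of quadratic stochastic differential equations in the plane is ergodic when $\alpha_2>\alpha_1$ and explodes with positive probability when $\alpha_2<\alpha_1$. We give a short proof of both statements, for the full range of parameters. In place of a Lyapunov function we use Liouville's formula. It shows that when $\alpha_2>\alpha_1$, the exploding initial conditions form a null set for each fixed noise path. Absolute continuity of the transition probabilities then rules out explosion from every point. The proof also gives exponential convergence in total variation, uniformly in the initial condition, even for degenerate noise.
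\end{abstract}

\noindent{\footnotesize\textbf{Key Words:} Stochastic Differential Equations, Noise-Induced Stabilization, Explosion, Invariant Measures, Liouville's Formula, Degenerate Noise.}

\section{Introduction}

A randomly forced system can have a statistical steady state even though the unforced system has solutions that blow up. Proofs of such behavior usually rest on a Lyapunov function. This function is hard to find, because it has to record how the noise pushes the process off the exploding trajectories. Here we treat a well-studied example by estimating the volume of the set of exploding trajectories instead. No analysis near those trajectories is then needed.

Fix $a_1,a_2\in\R$, $\alpha_1,\alpha_2>0$, $\kappa_1\ge0$ and $\kappa_2>0$, and let $B^{(1)},B^{(2)}$ be independent standard Brownian motions. The example is
\begin{equation}\label{sde}
\begin{aligned}
dX_t&=(a_1X_t-\alpha_1X_t^2+Y_t^2)\,dt+\sqrt{2\kappa_1}\,dB^{(1)}_t,\\
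dY_t&=(a_2Y_t-\alpha_2X_tY_t)\,dt+\sqrt{2\kappa_2}\,dB^{(2)}_t.
\end{aligned}
\end{equation}
The case $a_1=a_2=-1$, $\alpha_1=1$, $\alpha_2=2$ arises in the theory of heavy particles in turbulent flows \cite{BCH}, and its ergodicity was proved by Gaw\c{e}dzki, Herzog and Wehr \cite{GHW}. For the whole family, Birrell, Herzog and Wehr \cite{BHW} proved ergodicity when $\alpha_2>\alpha_1$ and explosion when $\alpha_2<\alpha_1$. They glue five local Lyapunov functions across four overlaps, obtain uniqueness from geometric control theory, and construct a further test function for explosion.

Later work made the construction of Lyapunov functions more systematic. Athreya, Kolba and Mattingly \cite{AKM} treated the case $a_1=a_2=0$, $\alpha_2=2\alpha_1$, where they also proved uniform exponential convergence. Herzog and Mattingly \cite{HM1} treated complex polynomial drifts with elliptic noise, using a generalized Tanaka formula to avoid smoothing at the interfaces. Both constructions still proceed region by region. The control theory for \eqref{sde} was sharpened in \cite{HM2}, where nonexplosion is quoted from \cite{BHW}.

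Our proof uses the quadratic polynomial
\begin{equation}\label{Q}
Q(x,y)=1+(\alpha_2-\alpha_1)x^2+y^2
\end{equation}
twice. First, the flow almost preserves the weight $Q^{-1-\alpha_2/(2\alpha_1)}$. For $\alpha_2>\alpha_1$ this weight has a finite first moment, and this forbids explosion from almost every point. Second, the bounded function $x/Q$ increases at a definite rate outside a disc, which forces the process to return. Apart from textbook facts, the only outside result we need is H\"ormander's theorem, which \cite{BHW} uses as well.

The principle behind the first step is classical. Global existence for almost every initial condition is deduced from a quasi-invariant measure in Cruzeiro \cite{C}, and our estimate is a smooth instance of the no blow-up criterion of Ambrosio, Colombo and Figalli \cite[Theorem 7.6]{ACF}. Related criteria for diffusions, including the passage from almost every starting point to every starting point, can be found in \cite{LST}. For $\alpha_1=1$, $\alpha_2=2$ our weight is the spherical density that appears in \cite{GHW}, and $x/Q$ is a regularization of $\mathrm{Re}\,(x+iy)^{-1}$. Leimbach and Scheutzow \cite{LS} argued path by path to show that stable equations of this type can still have random exploding initial conditions. The wedge in Section \ref{explosion} comes from \cite{BHW}. What appears to be new is that a volume estimate applies to \eqref{sde}, reaches the sharp threshold, and makes the Lyapunov function unnecessary.

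Section \ref{results} states the two theorems and reduces them to four lemmas. The two estimates involving $Q$ are proved in Section \ref{estimates}. Section \ref{regularity} deals with densities and reachable points, and Section \ref{explosion} with the case $\alpha_1>\alpha_2$.

\section{Main Results}\label{results}

We begin with notation. For $z=(x,y)$, the drift of \eqref{sde} and its quadratic part are
\[
b(z)=(a_1x-\alpha_1x^2+y^2,\ a_2y-\alpha_2xy),\qquad b_0(z)=(-\alpha_1x^2+y^2,\ -\alpha_2xy).
\]
The generator is $L=b\cdot\nabla+\kappa_1\partial_x^2+\kappa_2\partial_y^2$. We write $Z_t=(X_t,Y_t)$ for the solution, $\tau$ for its explosion time, $P_z$ and $E_z$ for probability and expectation when $Z_0=z$, and
\[
P(t,z,A)=P_z\{t<\tau,\ Z_t\in A\},\qquad \mu P_t=\int\mu(dz)\,P(t,z,\cdot\,).
\]
The process is \emph{nonexplosive} if $P_z\{\tau<\infty\}=0$ for all $z$. A probability measure $\nu$ is \emph{invariant} if $\nu P_t=\nu$ for all $t\ge0$. The letter $C$ denotes positive constants which may change from line to line.

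Since the noise is additive, \eqref{sde} can be solved one path at a time. By a \emph{path} we mean a continuous map $w:[0,\infty)\to\R^2$ with $w(0)=0$. Let $u(t)=u(t,z,w)$, $0\le t<\tau(z,w)$, be the maximal solution of the ordinary differential equation
\begin{equation}\label{ode}
\dot u=v(t,u):=b(u+w(t)),\qquad u(0)=z.
\end{equation}
With $W_t=(\sqrt{2\kappa_1}B^{(1)}_t,\sqrt{2\kappa_2}B^{(2)}_t)$, we have $Z_t=u(t,z,W)+W_t$ and $\tau=\tau(z,W)$. Recall that $\tau(z,w)>0$, and that $|u(t)|\to\infty$ as $t\uparrow\tau(z,w)$ if $\tau(z,w)<\infty$. The set $\{(t,z,w):t<\tau(z,w)\}$ is open and $u$ is continuous on it, where paths carry the topology of locally uniform convergence.

Because $b$ is quadratic, the remainder $r=v-b_0$ is affine in $u$. Hence, for $0\le t\le T$,
\begin{equation}\label{remainder}
|r(t,u)|\le C(1+|u|),\qquad |\dv r(t,u)|\le C,
\end{equation}
where $C$ depends only on the parameters and on an upper bound for $|w|$ on $[0,T]$.

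The following are Theorems 2.1 and 2.2 of \cite{BHW}, with the addition of part (3).

\begin{theorem}\label{thm1}
Let $\alpha_2>\alpha_1$.
\begin{description}
\item[(1)] $P_z\{\tau<\infty\}=0$ for every $z\in\R^2$.
\item[(2)] There is exactly one invariant probability measure $\nu$.
\item[(3)] There are $C,c>0$ such that $\|P(t,z,\cdot\,)-\nu\|_{TV}\le Ce^{-ct}$ for all $t\ge0$ and $z\in\R^2$.
\end{description}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\alpha_1>\alpha_2$ and $0<\varepsilon<\sqrt{\alpha_1-\alpha_2}$. For $M$ large enough, $P_z\{\tau<\infty\}>0$ for every $z$ in the wedge
\[
A_{\varepsilon,M}=\{(x,y):\ x<-M,\ |y|<\varepsilon|x|\}.
\]
\end{theorem}

Theorem \ref{thm1} follows from the next three lemmas. The first is the main one, and it involves no probability.

\begin{lemma}\label{volume}
Let $\alpha_2>\alpha_1$. For every path $w$, we have $\tau(z,w)=\infty$ for Lebesgue almost every $z$.
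\end{lemma}

\begin{lemma}\label{return}
Let $\alpha_2>\alpha_1$ and suppose that the process is nonexplosive. There are a closed disc $K$ and a time $T>0$ such that
\[
\int_0^TP(s,z,K)\,ds\ge1\qquad\text{for all }z\in\R^2.
\]
\end{lemma}

\begin{lemma}\label{local}\
\begin{description}
\item[(1)] For all $t>0$ and $z\in\R^2$, the measure $P(t,z,\cdot\,)$ is absolutely continuous. If the process is nonexplosive, it has a transition density $p(t,z,z')$ which is continuous on $(0,\infty)\times\R^2\times\R^2$.
\item[(2)] Given a closed disc $K$ and $S>0$, there is a point $z_*$ such that $P(t,z,O)>0$ for all $z\in K$, all $t\in(0,S]$ and all open sets $O\ni z_*$.
\end{description}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{volume} and Fubini's theorem, $P_{z'}\{\tau<\infty\}=0$ for almost every $z'$. For any $z$ and any $t>0$, the Markov property and absolute continuity now give
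\[
P_z\{t<\tau<\infty\}=\int P(t,z,dz')\,P_{z'}\{\tau<\infty\}=0.
\]
Since $\tau>0$, letting $t\downarrow0$ proves (1).

For (2) and (3) we use Doeblin's argument. Take $K$ and $T$ from Lemma \ref{return}, and $z_*$ from Lemma \ref{local} with $S=T+1$. The density $p$ is continuous and $p(1,z_*,\cdot\,)$ is not identically zero. So there are open discs $O\ni z_*$ and $O'$ such that $p(1,\cdot\,,\cdot\,)$ is bounded away from zero on $O\times O'$. The function $(t,z)\mapsto P(t,z,O)$ is continuous and positive on $[1,T+1]\times K$, and hence is at least some $\delta>0$ there. For all $z\in\R^2$ and $s\in[0,T]$ it follows that
\[
P(T+1,z,O)\ge\int_KP(s,z,dz')\,P(T+1-s,z',O)\ge\delta\,P(s,z,K).
\]
Averaging over $s$ gives $P(T+1,z,O)\ge\delta/T$. After one more unit of time we obtain, for some $\theta\in(0,1)$,
\[
P(T+2,z,\cdot\,)\ge\theta\lambda\qquad\text{for all }z\in\R^2,
\]
where $\lambda$ is the uniform distribution on $O'$.

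Thus $P_{T+2}$ is the sum of the constant kernel $\theta\lambda$ and $1-\theta$ times a Markov kernel. It therefore contracts the total variation distance between probability measures by the factor $1-\theta$, and has a unique fixed point $\nu$. Each $\nu P_t$ is also a fixed point, so $\nu$ is invariant. Every invariant probability measure is a fixed point, so there is no other. Finally, iterating the contraction gives $\|P(t,z,\cdot\,)-\nu\|_{TV}\le2(1-\theta)^{\lfloor t/(T+2)\rfloor}$.
\end{proof}

The event $\{\sup_{t\le1}|W_t|\le1\}$ has positive probability, so Theorem \ref{thm2} is an immediate consequence of our last lemma.

\begin{lemma}\label{wedge}
Let $\alpha_1>\alpha_2$ and $0<\varepsilon<\sqrt{\alpha_1-\alpha_2}$. For $M$ large enough, $\tau(z,w)\le1$ for all $z\in A_{\varepsilon,M}$ and all paths $w$ with $|w|\le1$ on $[0,1]$.
\end{lemma}

\section{Volume and Return Estimates}\label{estimates}

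In this section $\alpha_2>\alpha_1$, so the polynomial $Q$ in \eqref{Q} is comparable to $(1+|z|)^2$. Both proofs start from the identity
\begin{equation}\label{identity}
b_0\cdot\nabla Q=2(\alpha_2-\alpha_1)x(-\alpha_1x^2+y^2)-2\alpha_2xy^2=-2\alpha_1x\,(Q-1).
\end{equation}

\subsection{An Almost Invariant Weight}

\begin{proof}[Proof of Lemma \ref{volume}]
Put
\[
\rho=Q^{-q},\qquad q=1+\frac{\alpha_2}{2\alpha_1}.
\]
The hypothesis $\alpha_2>\alpha_1$ says that $q>3/2$, so that
\[
I:=\int_{\R^2}(1+|z|)\,\rho(z)\,dz<\infty.
\]
The exponent is chosen so that $\dv b_0=-(2\alpha_1+\alpha_2)x=-2\alpha_1qx$. By \eqref{identity},
\[
\dv b_0+b_0\cdot\nabla\log\rho=-2\alpha_1qx+2\alpha_1qx\,\frac{Q-1}{Q}=-\frac{2\alpha_1qx}{Q},
\]
which is bounded. Fix a path $w$ and a time $T$. Since $|\nabla\log\rho(z)|\le C/(1+|z|)$, the bounds \eqref{remainder} show that $v=b_0+r$ satisfies
\begin{equation}\label{divbound}
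\dv v+v\cdot\nabla\log\rho\ge-C\qquad\text{on }[0,T]\times\R^2.
\end{equation}

For $t\le T$, the map $z\mapsto u(t,z)=u(t,z,w)$ is injective and $C^1$ on the open set $D_t=\{z:\tau(z,w)>t\}$. By Liouville's formula its Jacobian is
\[
J(t,z)=\exp\int_0^t(\dv v)(s,u(s,z))\,ds.
\]
The time derivative of $\log[\rho(u(t,z))J(t,z)]$ is therefore the left side of \eqref{divbound}, evaluated along the solution. Hence $\rho(z)\le e^{CT}\rho(u(t,z))J(t,z)$ on $D_t$, and a change of variables gives
\[
\int_{D_t}\bigl(1+|u(t,z)|\bigr)\rho(z)\,dz\le e^{CT}I.
\]
Integrating over $t\in[0,T]$ and using Tonelli's theorem, we find that
\begin{equation}\label{finite}
\int_0^{T\wedge\tau(z,w)}\bigl(1+|u(t,z)|\bigr)\,dt<\infty\qquad\text{for almost every }z.
\end{equation}
On the other hand $|\dot u|\le C(1+|u|)^2$, so for $t<T\wedge\tau(z,w)$,
\[
\log\bigl(1+|u(t,z)|\bigr)\le\log(1+|z|)+C\int_0^t\bigl(1+|u(s,z)|\bigr)\,ds.
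\]
For each $z$ satisfying \eqref{finite}, the solution is thus bounded on $[0,T\wedge\tau(z,w))$, which forces $\tau(z,w)>T$. Now let $T\to\infty$ through the integers.
\end{proof}

\subsection{A Bounded Test Function}

\begin{proof}[Proof of Lemma \ref{return}]
The function $\Psi=x/Q$ is bounded, and \eqref{identity} gives
\[
b_0\cdot\nabla\Psi=\frac{-\alpha_1x^2+y^2}{Q}+\frac{2\alpha_1x^2(Q-1)}{Q^2}
=\frac{\alpha_1x^2+y^2}{Q}-\frac{2\alpha_1x^2}{Q^2}.
\]
As $|z|\to\infty$, the first and second derivatives of $\Psi$ are $O(|z|^{-2})$, while $b-b_0=O(|z|)$. Therefore
\[
L\Psi=\frac{\alpha_1x^2+y^2}{Q}+O(|z|^{-1}).
\]
So $L\Psi$ is bounded, and it has a positive lower bound outside some closed disc $K$. Choose $c_1,c_2>0$ with $L\Psi\ge c_1-c_2\mathbf 1_K$. Since the process is nonexplosive, Dynkin's formula yields
\[
2\|\Psi\|_\infty\ge E_z\Psi(Z_T)-\Psi(z)\ge c_1T-c_2\int_0^TP(s,z,K)\,ds.
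\]
Take $T=(2\|\Psi\|_\infty+c_2)/c_1$.
\end{proof}

\section{Regularity and Controllability}\label{regularity}

This section proves Lemma \ref{local}. No relation between $\alpha_1$ and $\alpha_2$ is assumed.

\subsection{Regularity}

We use the following standard consequence of H\"ormander's theorem \cite{H}; see \cite{IK}, and the remarks in \cite[Section 2]{HM2} for the formulation that allows explosion.

\begin{theorem}\label{hormander}
Consider the equation $dZ_t=V_0(Z_t)\,dt+\sum_{j=1}^kV_j\,dB^{(j)}_t$ in $\R^d$, where $V_0$ is a polynomial vector field and $V_1,\dots,V_k$ are constant. Suppose that the Lie algebra generated by the fields $V_j$ and $[V_j,V_0]$, $1\le j\le k$, spans $\R^d$ at every point. Then the process killed on leaving any open ball $\{|z|<n\}$ has a transition density with respect to Lebesgue measure. If the process is nonexplosive, then the unkilled process has a transition density which is smooth on $(0,\infty)\times\R^d\times\R^d$.
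\end{theorem}

\begin{proof}[Proof of Lemma \ref{local} (1)]
Here $V_0=b$, and $V_2$ is a nonzero multiple of $\partial_y$. Since $[\partial_y,[\partial_y,b]]=2\partial_x$, Theorem \ref{hormander} applies. Let $\tau_n$ be the exit time from $\{|z|<n\}$. If $A$ is a null set, then $P(t,z,A)=\lim_nP_z\{t<\tau_n,\,Z_t\in A\}=0$. The second assertion is part of Theorem \ref{hormander}.
\end{proof}

\subsection{Controllability}

\begin{proof}[Proof of Lemma \ref{local} (2)]
Let $f(x)=a_1x-\alpha_1x^2$ and $m=\max f\ge0$. Put $z_*=(x_*,0)$, where $x_*=\max_{(x,y)\in K}x+mS$. Fix $z=(x_0,y_0)\in K$, a time $t\in(0,S]$ and an open set $O\ni z_*$.

The linear function $x(s)$ with $x(0)=x_0$ and $x(t)=x_*$ has slope at least $m$. It therefore solves $\dot x=f(x)+y(s)^2$ with the continuous function $y(s)=(\dot x-f(x))^{1/2}$. Replace $y$ on $[0,h]$ and on $[t-h,t]$ by linear pieces, so as to obtain a continuous function $y_h$ with $y_h(0)=y_0$ and $y_h(t)=0$. Then $y_h^2\to y^2$ in $L^1(0,t)$ as $h\to0$. By Gr\"onwall's inequality, the solution of
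\[
\dot x_h=f(x_h)+y_h^2,\qquad x_h(0)=x_0,
\]
exists on $[0,t]$ for small $h$, and $x_h(t)\to x_*$. Fix $h$ so that $(x_h(t),y_h(t))\in O$.

On $[0,t]$, the curve $(x_h,y_h)$ equals $u(\cdot\,,z,w)+w$ for the path $w=(0,w_2)$ given by
\[
w_2(s)=y_h(s)-y_0-\int_0^s(a_2-\alpha_2x_h)\,y_h\,ds'.
\]
By continuity with respect to the path, we have $t<\tau$ and $Z_t\in O$ whenever $W$ is close enough to $w$, uniformly on $[0,t]$. This event has positive probability, because Wiener measure has full support, $\kappa_2>0$, and the first component of $w$ vanishes.
\end{proof}

\section{Instabilities}\label{explosion}

Suppose now that $\alpha_1>\alpha_2$. The quadratic field $b_0$ points strictly into the wedge, and far from the origin the remainder $r$ is too small to change this.

\begin{proof}[Proof of Lemma \ref{wedge}]
Let $\beta=\alpha_1-\alpha_2-\varepsilon^2>0$ and write $u=(-\xi,\eta)$, so that the wedge is $\{\xi>M,\ |\eta|<\varepsilon\xi\}$. By \eqref{remainder} there is a constant $C_0$, the same for all paths in the lemma, such that $|r(t,u)|\le C_0\xi$ whenever $t\le1$, $\xi\ge1$ and $|\eta|\le\varepsilon\xi$. Take any $M\ge\max(1,1/\alpha_2)$ with $\varepsilon\beta M>(1+\varepsilon)C_0$.

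At times $t\le1$ at which $u$ is in the closed wedge,
\begin{equation}\label{riccati}
\dot\xi\ge(\alpha_1-\varepsilon^2)\xi^2-C_0\xi\ge\alpha_2\xi^2.
\end{equation}
If in addition $\pm\eta=\varepsilon\xi$, then $\pm\dot\eta\le\alpha_2\varepsilon\xi^2+C_0\xi$, and so
\[
\frac{d}{dt}(\varepsilon\xi\mp\eta)\ge\varepsilon\beta\xi^2-(1+\varepsilon)C_0\xi>0.
\]
None of the three functions $\xi-M$, $\varepsilon\xi-\eta$ and $\varepsilon\xi+\eta$ can therefore be the first to reach zero. If $\tau(z,w)>1$, the solution thus stays in the wedge throughout $[0,1]$, and \eqref{riccati} gives
\[
0<\frac1{\xi(1)}\le\frac1{\xi(0)}-\alpha_2<\frac1M-\alpha_2\le0.
\]
This is a contradiction.
\end{proof}

\section{Conclusions}

The threshold found in \cite{BHW} has a simple meaning. For $\alpha_2>\alpha_1$, the quadratic drift almost preserves a weight of order $|z|^{-2-\alpha_2/\alpha_1}$, and $3$ is the critical decay exponent for a finite first moment in the plane. The exploding initial conditions then form a null set, and the only role of the noise in preventing explosion is to make the law of $Z_t$ absolutely continuous. For $\alpha_2<\alpha_1$, they contain an open set whenever the noise path is small.

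This recovers both theorems of \cite{BHW} in full. The total variation estimate in Theorem \ref{thm1} (3) improves the one given there, which requires $\kappa_1>0$ and is not uniform in $z$. Since we construct no Lyapunov function, we do not recover the further corollary of \cite{BHW} on convergence in a norm weighted by such a function. As in that paper, the case $\alpha_1=\alpha_2$ is not treated.

\end{document}
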